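\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof: }}{\hfill$\Box$\par\medskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\hdra}{H^1_{dR}(A)}
\newcommand{\bdr}{B_{dR}}
\newcommand{\bcr}{B_{cris}}
\newcommand{\bst}{B_{st}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
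\newcommand{\hx}{\hat{x}}
\newcommand{\hy}{\hat{y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}

\title{Mazur-Tate height pairings on abelian varieties with arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\centerline{\bf Abstract}

We extend the Mazur-Tate construction of $p$-adic heights to abelian varieties with arbitrary reduction. The resulting heights are exactly those given by the splittings of the Hodge filtration which are stable under Frobenius and monodromy.

\section*{Introduction}

Let $A$ be an abelian variety over a finite extension $K$ of $\Q_p$. The purpose of this paper is to determine, without any hypothesis on the reduction of $A$, which $p$-adic height pairings come from a trivialization of the Poincar\'e biextension.

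Every splitting of the Hodge filtration of $\hdra$ defines a local $p$-adic height pairing, see \cite{za} and \cite{cogr}. If $A$ has semistable ordinary reduction, Mazur and Tate \cite{mata} obtain a pairing without such a choice, from the unique trivialization of the Poincar\'e biextension over the formal groups. It belongs to the unit root splitting. This was proved by Coleman \cite{co} for good reduction and by Iovita and Werner (\cite{iw}, Theorem 3.6) for semistable reduction. A third construction, by universal norms, is due to Schneider \cite{sch}. It is compared with the Mazur-Tate pairing in \cite{we}.

Beyond the ordinary case, the place of the unit root subspace is taken by Frobenius stable complements of the Hodge filtration. Kobayashi \cite{ko} and Benois \cite{ben} have extended the norm construction to such complements under suitable hypotheses. We know of no corresponding extension of the construction of Mazur and Tate. The splittings of the biextension which are used for non-ordinary reduction, for instance in \cite{bms} and \cite{bkm}, are additive, and they are built from a cohomological datum chosen in advance.

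On points with values in $\mathbb{C}_p$, the trivialization of Mazur and Tate has three properties. The subgroups over which it is defined are $p$-divisible, they are Galois stable, and the trivialization is uniformly continuous on bounded sets. We take these properties as a definition (Definition \ref{def}), which mentions neither the reduction nor the cohomology of $A$. Since eigenvalues of Frobenius need not lie in $\Q_p$, we also allow coefficients in an order of a number field.

Our main result is Theorem \ref{main}. It states that the maximal trivializations of this kind correspond bijectively to the subspaces of $\hdra$ which are stable under Frobenius and monodromy. The trivialization attached to a subspace $W$ determines a height pairing if and only if $W$ is complementary to the Hodge filtration, and then this pairing is the one induced by $W$. Thus {\em the Mazur-Tate heights are precisely the heights of the stable splittings}. After a finite extension of $K$, every abelian variety has one (Corollary \ref{exist}). The theorem of Iovita and Werner is the case where the subgroups are open, and this case occurs only for potentially ordinary reduction (Corollary \ref{ord}). In general the height is obtained from the trivialization as its only continuous Galois equivariant extension.

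The proof does not pass through the Raynaud extension, and it does not use the comparison theorems of \cite{co} and \cite{iw}. In section 2 we show that the biextension acquires two canonical sections over the universal covers of $A$ and its dual. Their ratio extends the Weil pairing and is the only obstruction to a trivialization. We then express this ratio by $p$-adic periods. In section 3 we show that the stable subspaces are those which are spanned by periods of points of the universal cover. Section 4 combines these results.

Several of the tools are borrowed. The two splittings in Lemma \ref{pairing} go back to Coleman's work on the universal vectorial biextension \cite{co}. The period map is that of Fontaine and Messing, as developed in \cite{cz1}, \cite{cz2} and \cite{wi}, and on Tate modules Theorem \ref{rec} reduces to the known $p$-adic Riemann relations. Descriptions of the universal cover like Proposition \ref{cover} are due to Fontaine \cite{fo2}, see also \cite{ff} and \cite{sw}. We include proofs because we need the compatibility of all these objects with the biextension. The idea of trivializing on a universal cover is familiar from the theta functions of Barsotti and Cristante \cite{cr}.

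In an appendix we describe the subgroups explicitly for good reduction, in terms of the Frobenius endomorphism of the special fibre. This covers the two eigenspace heights of a supersingular elliptic curve over $\Q_p$. We also show that the main theorem becomes false if uniform continuity is weakened to continuity.

\section{Height pairings and trivializations}

In this section we recall the height attached to a splitting of the Hodge filtration, in a form which also applies to points with values in period rings. Then we define Mazur-Tate trivializations.

Let $C=\mathbb{C}_p$, let $\fm$ be the maximal ideal of $\cO_C$, and let $G_K$ be the absolute Galois group of $K$. We fix a branch $\lambda:K^\times\to K$ of the logarithm. We use Fontaine's rings and the usual notation $\theta$, $t$, $\ph$, $N$, see \cite{fo1}. The letter $R$ always denotes one of the rings $\bdr^+/t^\nu\bdr^+$ with $\nu\ge1$, so that $R=C$ is allowed. It is a local Banach algebra over $K$ whose unit ball is the image of $A_{inf}\otimes\cO_K$. The kernel $J$ of $\theta:R\to C$ is nilpotent.

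For a set $S$ let $R^b$ be the ring of bounded functions $S\to R$. Let $R^0$ be the ideal of functions tending to zero along the complements of finite sets. If $Y$ is a $K$-variety, then $Y(R^b)$ injects into $Y(R)^S$. We call its elements {\em bounded families}. Two bounded families are {\em asymptotic}, written $y_s\sim y'_s$, if they have the same image in $Y(R^b/R^0)$. Both notions are preserved by morphisms and fibre products.

\begin{lemma}\label{bounded}
i) A family is bounded if and only if $S$ has a finite partition such that on each part the family lies in an affine open $U$ and every $f\in\cO(U)$ is bounded on it.

ii) Let $(y_s)$ be a bounded family of an affine open $U\subset Y$. A family $(y_s')$ in $Y(R)$ is bounded and asymptotic to it if and only if $y'_s\in U(R)$ for almost all $s$ and $f(y'_s)-f(y_s)\to0$ for all $f\in\cO(U)$.

iii) If $Y$ is projective, every family in $Y(C)$ is bounded. If $Y$ is smooth, every bounded family in $Y(C)$ lifts to a bounded family in $Y(R)$.
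\end{lemma}

\begin{pf}
The map $R^b\to C^b$ is surjective with nilpotent kernel. Suppose that $f_1,\dots,f_n$ generate the unit ideal of $R^b$. Then $\max_i|\theta f_i(s)|$ has a positive lower bound, so that $S$ can be partitioned into sets $S_i$ on which $f_i$ has a bounded inverse. Hence every open covering of $\Spec R^b$ is refined by a finite partition of $S$. This gives i).

In ii) the condition is clearly sufficient. For its necessity apply the preceding remark to the covering by $y'^{-1}(U)$ and the complement of $\Spec R^b/R^0$. A part of $S$ subordinate to the second set is finite.

For iii), normalize homogeneous coordinates so that the largest one is $1$, respectively use formal smoothness.
\end{pf}

In particular, a sequence converges to $y$ if and only if it is bounded and asymptotic to the constant sequence $y$. Now let $Q\to Y$ be a torsor under a vector group or a split torus. Since it is Zariski locally trivial, bounded families lift from $Y$ to $Q$. For the same reason, if $(z_s)$ is a bounded lift of $(y_s)$ and $y'_s\sim y_s$, then $(y'_s)$ has a lift $z'_s\sim z_s$. Two asymptotic families in the same fibres differ by elements of the structure group which tend to the identity.

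\begin{lemma}\label{log}
Let $G$ be a smooth commutative separated group scheme of finite type over a $K$-variety $Z$. Near the unit section, the logarithms of its fibres are given by convergent power series over $K$. If a bounded family $(g_s)$ in $G(R)$ is asymptotic to the family of unit elements in the same fibres, then $\log g_s$ is defined for almost all $s$ and is asymptotic to the zero section of $\lie(G/Z)$.
\end{lemma}

\begin{pf}
We may assume that $Z$ is affine and that there are \'etale coordinates $w_1,\dots,w_m$ along the unit section which vanish on it. Expand a basis of invariant differentials in these coordinates. By the implicit function theorem, the norms of the coefficients on any affinoid subdomain of $Z$ grow at most geometrically. The logarithm is obtained by termwise integration, so it has the same property. A bounded family in $Z(R)$ gives a continuous homomorphism from the algebra of such an affinoid to $R^b$. Since $w_i(g_s)\to0$, the claim follows.
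\end{pf}

Let $A$ be an abelian variety of dimension $g>0$ over $K$, let $A'$ be its dual, and let $P$ be the Poincar\'e biextension. For any biextension we write $+_1$ and $+_2$ for the partial group laws covering addition in the first and the second variable. Their unit elements are $1_{0,y}$ and $1_{x,0}$, and $(m,n)z$ denotes the multiple of $z$ which lies over $(mx,ny)$ if $z$ lies over $(x,y)$.

Let $I$ and $I'$ be the universal vectorial extensions of $A$ and $A'$. Put $D=\lie I$ and $D'=\lie I'$. By \cite{mame} we have $D'=\hdra$, and the Hodge filtration is given by
\[0\longrightarrow\Inv(A)\longrightarrow D'\stackrel{\pr}{\longrightarrow}\lie A'\longrightarrow0,\]
where $\Inv(A)$ is the space of invariant differentials. A point $\hy\in I'(R)$ consists of a point $y\in A'(R)$ and an $R$-linear retraction $\omega_{\hy}:\lie P_{A\times\{y\}}\to\lie\Gm=R$. Such points are added by the Baer sum. The same holds for $I$.

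The quotient of $A(C)$ by any open subgroup is torsion, since the algebraic points are dense and the points over each finite extension form a compact group. All elements in the kernel of the open map $I(R)\to A(C)$ are topologically $p$-torsion. Hence $I(R)$ and $A(R)$ have the same property, and their logarithms extend uniquely to homomorphisms on the whole groups. In the same way $\lambda$ extends uniquely to a logarithm on $R^\times$, and $P_{A\times\{y\}}(R)$ has a unique logarithm restricting to $\lambda$. For $z\in P_{x,y}(R)$ and lifts $\hx\in I(R)$, $\hy\in I'(R)$ of $x,y$ we put
\[\ell(z,\hx)=\omega_{\hx}\big(\log_{P_{\{x\}\times A'}}z\big),\qquad
\ell'(z,\hy)=\omega_{\hy}\big(\log_{P_{A\times\{y\}}}z\big).\]
Recall that a {\em $\lambda$-splitting} is a map $\tau$ which is homomorphic for both group laws and satisfies $\tau(\alpha z)=\lambda(\alpha)+\tau(z)$ for scalars $\alpha$. By functoriality of the logarithm and the definition of the Baer sum, $\ell$ and $\ell'$ are $\lambda$-splittings of the pullback of $P$ to $I(R)\times I'(R)$.

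\begin{lemma}\label{pairing}
There is a perfect pairing $\la\ ,\ \ra:D\times D'\to K$ such that for all $R$
\begin{equation}\label{diff}
\ell'(z,\hy)-\ell(z,\hx)=\la\log\hx,\log\hy\ra .
\end{equation}
For $\omega\in\Inv(A)$ and $\omega'\in\Inv(A')$ we have $\la\xi,\omega\ra=\omega(\pr\xi)$ and $\la\omega',\xi'\ra=-\omega'(\pr\xi')$.
\end{lemma}

\begin{pf}
The left hand side is independent of $z$ and biadditive in $(\hx,\hy)$. By Lemma \ref{log} it is given near the origin by a power series over $K$ in $\log\hx$ and $\log\hy$, which does not depend on $R$. This series must be bilinear, and (\ref{diff}) follows everywhere by taking multiples. Choosing $\hy=\omega$ and $z=1_{x,0}$ we get the first formula, and the second one is symmetric. Together they show that the pairing is perfect.
\end{pf}

Up to sign this pairing gives the usual identification of $\hdra$ with $\Inv(I)$, cf.\ \cite{co}. Indeed, $\xi'\in D'$ is a line bundle with connection on $A\otimes K[\epsilon]$. Its pullback to $I$ is trivialized by the section on which $\ell$ vanishes, and by (\ref{diff}) the connection form in this trivialization is $\epsilon\la\,\cdot\,,\xi'\ra$.

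Let $r:\lie A'\to D'$ be a splitting of the Hodge filtration. For $y\in A'(C)$ let $\eta_r(y)\in I'(C)$ be the lift with logarithm $r(\log y)$. Then
\[\tau_r(z)=\ell'(z,\eta_r(y))\qquad(z\in P_{x,y}(C))\]
is a $G_K$-equivariant $\lambda$-splitting of $P(C)$. It is continuous over a neighbourhood of the origin by Lemma \ref{log}, hence everywhere by taking multiples. Its restriction to $P(K)$ is the splitting attached to $r$ in \cite{za} and in \cite{iw}, section 1. The corresponding local height pairing maps a divisor $\Delta$, algebraically equivalent to zero, and a disjoint cycle $\sum n_ia_i$ of degree zero to $\sum n_i\tau_r(s_\Delta(a_i))$. Here $s_\Delta$ is a rational section of $P_{A\times\{[\Delta]\}}$ with divisor $\Delta$. One gets $\Q_p$-valued pairings by composing with a linear form $K\to\Q_p$.

\begin{proposition}\label{all}
The map $r\mapsto\tau_r$ is a bijection from the splittings of the Hodge filtration to the continuous $G_K$-equivariant $\lambda$-splittings $P(C)\to C$.
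\end{proposition}

\begin{pf}
Adding $f:\lie A'\to\Inv(A)$ to $r$ adds $f(\log y)(\log x)$ to $\tau_r$. So we have to show that the difference of two continuous equivariant $\lambda$-splittings is given by a $K$-bilinear form in $\log x$ and $\log y$. The logarithms are open and surjective with torsion kernel. Hence the difference comes from a continuous, equivariant, biadditive map $b:\lie A_C\times\lie A'_C\to C$.

By a theorem of Fontaine \cite{fo2}, a continuous $\Q_p$-linear map $C\to C$ which commutes with an open subgroup of $G_K$ is $C$-linear. Thus $b$ is $C$-linear in each variable when the other one is algebraic. By density $b$ is $C$-bilinear, and by equivariance it is defined over $K$.
\end{pf}

By a {\em coefficient ring} we mean a subring $\La\subset K$, finitely generated as a group, such that $E=\La\otimes\Q_p$ is a field. We regard $E$ as a subfield of $K$. By Krasner's lemma every field between $\Q_p$ and $K$ occurs. The basic case is $\La=\Z$.

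Fix a basis $(b_i)$ of $\La$. Put $A_\La=A\otimes\La$, $A'_\La=A'\otimes\La$ and $T=\Gm\otimes\La$. Let $P_\La$ be the biextension of $(A_\La,A'_\La)$ by $T$ whose fibre over $(\sum x_i\otimes b_i,\sum y_j\otimes b_j)$ is the pushout of $\prod_{i,j}P_{x_i,y_j}$ along $(\alpha_{ij})\mapsto\prod\alpha_{ij}\otimes b_ib_j$. We write its points as $\prod z_{ij}\otimes b_ib_j$. We extend $\lambda$ and the logarithms of $A$ and $A'$ by $\La$-linearity, and we extend a $\lambda$-splitting $\tau$ by
\[\tau\Big(\prod z_{ij}\otimes b_ib_j\Big)=\sum b_ib_j\,\tau(z_{ij})\in C.\]
For any abelian variety we put $A^\circ=\{x\in A(C):p^nx\to0\}$.

\begin{definition}\label{def}
A {\em Mazur-Tate trivialization} with coefficients in $\La$ consists of $G_K$-stable subgroups $X\subset A_\La^\circ$ and $X'\subset A_\La'^\circ$ with $pX=X$ and $pX'=X'$, and of a map
\[\sigma:P_\La(C)|_{X\times X'}\longrightarrow T(C)\]
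with the following properties:

i) $\sigma$ is $T(C)$-equivariant and homomorphic for both group laws.

ii) $\sigma$ is uniformly continuous, i.e.\ $\sigma(z_n)/\sigma(z_n')\to1$ for any two bounded sequences $z_n\sim z_n'$ in its domain.

A continuous $G_K$-equivariant $\lambda$-splitting $\tau$ of $P(C)$ {\em extends} $\sigma$ if $\tau=\lambda\circ\sigma$ over $X\times X'$. We call $\tau$ a {\em Mazur-Tate splitting} with coefficients in $\La$ if it is the only extension of some such $\sigma$. Its height pairing is then called a {\em Mazur-Tate height}.
\end{definition}

Suppose that $A$ has semistable ordinary reduction, and let $\cA^f$ and $\cA'^f$ be the formal groups of the N\'eron models. They have finite height, so that $X=\cA^f(\cO_C)$ and $X'=\cA'^f(\cO_C)$ are $p$-divisible. Trivialize the integral model of the torsor $P$ over an affine neighbourhood of the origin of the special fibre. Then the formal trivialization of \cite{mata}, 5.11.2, takes the form $(\alpha,w)\mapsto\alpha h(w)$, where $h$ is an invertible power series over $\cO_K$ in local parameters $w$. Hence it satisfies ii), and it is a Mazur-Tate trivialization with coefficients in $\Z$.

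\section{The Poincar\'e biextension on the universal cover}

The group $A^\circ$ is a $p$-divisible $\Z_p$-module. Its {\em universal cover} is the $\Q_p$-vector space
\[\tA=\{\tx=(x_n)_{n\ge0}:\ x_n\in A^\circ,\ px_{n+1}=x_n\}.\]
The map $\tx\mapsto\log x_0$ is a surjection onto $\lie A_C$, and its kernel is the rational Tate module $V=V_pA$. We put $V'=V_pA'$. The universal cover of $A_\La^\circ$ is $\tA_\La=\tA\otimes_{\Q_p}E$. For a $p$-divisible subgroup $X$ we denote by $\tX$ the group of all $\tx$ with components in $X$. It surjects onto $X$.

Let $Q=P_\La$. There is a unique isomorphism of $T$-torsors over $A_\La\times A'_\La$
\[c:Q_{x,py}\longrightarrow Q_{px,y}\qquad\mbox{with}\qquad c\big((1,p)w\big)=(p,1)w\quad\mbox{for }w\in Q_{x,y}.\]
It respects both group laws and their unit elements. It is clear from the formula that trivializations and $\lambda$-splittings are invariant under $c$.

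Let ${\bf x}=(x_n)$ be a bounded sequence in $A_\La(R)$ with $px_{n+1}=x_n$, and let $y\in A'_\La(R)$ satisfy $p^ny\to0$. Since $(x_n,p^ny)\sim(x_n,0)$, we can choose $z_n\in Q_{x_n,p^ny}(R)$ with $z_n\sim1_{x_n,0}$. We put
\[s({\bf x},y)=\lim_{n\to\infty}c^n(z_n)\in Q_{x_0,y}(R).\]

\begin{lemma}\label{section}
i) This limit exists and is independent of the $z_n$. It is homomorphic in ${\bf x}$ and in $y$.

ii) Let $({\bf x}_j,y_j)$ be a sequence of such pairs. If the double sequence $(x_{j,n})$ is bounded and $y_j\to0$, then $s({\bf x}_j,y_j)$ is bounded and asymptotic to $1_{x_{j,0},0}$.
\end{lemma}

\begin{pf}
i) The sequence $c(z_{n+1})$ lies in the same fibres as $z_n$ and is also asymptotic to $1_{x_n,0}$. Hence $c(z_{n+1})=\alpha_nz_n$ with $\alpha_n\to1$, and $c^n(z_n)=\alpha_0\cdots\alpha_{n-1}z_0$ converges. Another choice changes $z_n$ by factors tending to $1$. The sum of two admissible choices, under either group law, is again admissible.

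ii) The group $A'_\La(R)$ has a basis of open subgroups at the origin. So $p^ny_j\to0$ as a family indexed by the pairs $(j,n)$, and we can choose $z_{j,n}\sim1_{x_{j,n},0}$ on this index set. Then $\alpha_{j,n}\to1$ on this index set. Therefore $\prod_n\alpha_{j,n}\to1$ for $j\to\infty$.
\end{pf}

Exchanging the two variables and replacing $c$ by $c^{-1}$ we obtain a second section $s'(x,{\bf y})$. For $R=C$ all sequences in $A_\La$ are bounded. So we can define a biadditive pairing
\[e:\tA_\La\times\tA'_\La\longrightarrow T(C),\qquad s(\tx,y_0)=e(\tx,\ty)\,s'(x_0,\ty).\]

\begin{proposition}\label{obstruction}
Let $X$ and $X'$ be subgroups as in Definition \ref{def}. A Mazur-Tate trivialization over $X\times X'$ exists if and only if $e(\tX,\tX')=1$. It is then unique, and it is characterized by $\sigma(s(\tx,y))=1$ for $\tx\in\tX$ and $y\in X'$.
\end{proposition}

\begin{pf}
Let $\sigma$ be given, and let $z_n$ be as in the definition of $s(\tx,y)$. Since $\sigma(1_{x_n,0})=1$, uniform continuity gives $\sigma(c^nz_n)=\sigma(z_n)\to1$. Thus $\sigma(s(\tx,y))=1$. The same holds for $s'$. This proves uniqueness and the necessity of the condition.

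Conversely, assume that $s(\tx,y_0)=s'(x_0,\ty)$ on $\tX\times\tX'$. The common value depends only on $(x_0,y_0)$. We obtain a section $s(x,y)$ over $X\times X'$ which is homomorphic in both variables, and we put $\sigma(\alpha s(x,y))=\alpha$. Let $z_n\sim z_n'$ lie over $(x_n,y_n)$ and $(x_n+a_n,y_n+a'_n)$ respectively. Then $a_n$ and $a'_n$ tend to zero. By Lemma \ref{section} ii) and its counterpart for $s'$, the sequence
\[z_n''=\big(z_n+_1s(a_n,y_n)\big)+_2s(x_n+a_n,a'_n)\]
is asymptotic to $z_n$, hence to $z'_n$. It lies in the same fibres as $z_n'$, and $\sigma(z_n'')=\sigma(z_n)$. Hence $\sigma(z_n)/\sigma(z_n')\to1$.
\end{pf}

Our next task is to compute $e$. By construction, the sections $s,s'$ and the pairing $e$ for $P_\La$ are the $\La$-bilinear extensions of those for $P$. So we take $\La=\Z$ until the end of the proof of Theorem \ref{rec}.

\begin{lemma}\label{lift}
Let $\tx\in\tA$, and let $(a_n)$ be a bounded sequence in $I(R)$ lifting $(x_n)$. Then $\hx=\lim p^na_n$ exists and is independent of the $a_n$. It lifts $x_0$, and $p^n\hx\to0$. The family $(\hx)_{\tx\in\tA}$ is bounded, and the map $\tx\mapsto\hx$ is $\Z_p$-linear and $G_K$-equivariant.
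\end{lemma}

\begin{pf}
Let $\cK$ be the kernel of $I(R)\to A(C)$. It is an extension of $\Inv(A')\otimes C$ by the infinitesimal group $D\otimes J$. So the logarithm identifies it with the Banach space $\ker(D\otimes R\to\lie A_C)$. The same argument over $R^b$ shows that bounded families correspond to families of bounded norm.

By Lemma \ref{bounded} there is a bounded family $a(\tx)\in I(R)$, indexed by $\tA$, such that $a(\tx)$ lifts $x_0$. Then $\kappa(\tx)=pa(p^{-1}\tx)-a(\tx)$ is bounded in $\cK$. Hence
\[\lim p^na(p^{-n}\tx)=a(\tx)+\sum_{i\ge0}p^i\kappa(p^{-i}\tx)\]
exists and forms a bounded family. Two bounded lifts of $(x_n)$ differ by a bounded sequence in $\cK$, so they give the same limit. This implies additivity and equivariance. Since $x_0$ and the elements of $\cK$ are topologically $p$-torsion, so is $\hx$. Finally, $a\mapsto\widehat{ax}-a\hx$ is a bounded additive map $\Z_p\to\cK$ vanishing on $\Z$. Such a map is zero.
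\end{pf}

Passing to the limit over the rings $R$, we obtain the $\Q_p$-linear, equivariant {\em period map}
\[\varpi:\tA\longrightarrow D\otimes_K\bdr^+,\qquad\varpi\tx=\log\hx.\]
It satisfies $\pr\theta\varpi\tx=\log x_0$. We use the same letter for the period map of $A'$ and for the $E$-linear extensions to $\tA_\La$ and $\tA'_\La$.

Let $x^R\in A(R)$ be the image of $\hx$. The points $(p^{-n}\tx)^R$ form a bounded compatible sequence. Hence we get sections $s_R(\tx,\ty)$ and $s'_R(\tx,\ty)$ in the fibre of $P(R)$ over $(x^R,y^R)$. Their ratio $e_R(\tx,\ty)\in R^\times$ is biadditive and lifts $e$.

\begin{lemma}\label{vanish}
We have $\ell(s_R(\tx,\ty),\hx)=0$ and $\ell'(s'_R(\tx,\ty),\hy)=0$.
\end{lemma}

\begin{pf}
Let $\hx_n$ be the lift of $p^{-n}\tx$, and let $z_n$ be as in the definition of $s_R$. Since $\ell$ is a $\lambda$-splitting and $p^n\hx_n=\hx$, we have $\ell(c^nz_n,\hx)=\ell(z_n,\hx_n)=\omega_{\hx_n}(\log z_n)$. By Lemma \ref{log}, $\log z_n$ is asymptotic to the zero section of $\lie(P/A)$. The sequence $\hx_n$ is bounded, and evaluation is a morphism $I\times_A\lie(P/A)\to\bA^1$. So these values tend to zero. The second formula is symmetric.
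\end{pf}

By Lemma \ref{section} ii), both sections tend to $1_{0,0}$ along the sequence $(p^m\tx,p^m\ty)$. Hence $e(\tx,\ty)^{p^{2m}}\to1$, so that $e$ takes values in $1+\fm$. Thus
\[\tilde e(\tx,\ty)=\big(e(p^{-m}\tx,\ty)\big)_{m\ge0}\]
is a principal unit of the tilt $C^\flat$. Recall that $\alpha\mapsto\log[\alpha]$ is an isomorphism from the principal units of $C^\flat$ to $(\bcr^+)^{\ph=p}$, see \cite{ff}, chapter 4.

\begin{theorem}\label{rec}
For all $\tx\in\tA$ and $\ty\in\tA'$ we have
\[\log[\tilde e(\tx,\ty)]=\la\varpi\tx,\varpi\ty\ra\]
in $\bdr^+$. On $V\times V'$ this is, up to sign, the Weil pairing with values in $\Q_pt$.
\end{theorem}

\begin{pf}
We work in a fixed ring $R$. By Lemma \ref{vanish} and (\ref{diff}),
\[\lambda(e_R(\tx,\ty))=\ell'(s_R,\hy)-\ell'(s'_R,\hy)=\ell'(s_R,\hy)-\ell(s_R,\hx)=\la\varpi\tx,\varpi\ty\ra.\]
So it suffices to show that $e_R(\tx,\ty)=[\tilde e]$, where $\tilde e=\tilde e(\tx,\ty)$. Write
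\[e_m=e_R(p^{-m}\tx,\ty)=[\tilde e^{1/p^m}]\exp(j_m)\qquad\mbox{with }j_m\in J.\]
Then $j_0=p^mj_m$, and we are done if the $j_m$ are bounded.

We claim that all $e_m$ lie in the group generated by one bounded subset of $\Gm(R)$. Choose a bounded family $z(\tilde a,\tilde b)$ in $P(R)$ over $(a^R,b^R)$, indexed by $\tA\times\tA'$. The ratios $c(z(\tilde a,p\tilde b))/z(p\tilde a,\tilde b)$ form a bounded family in $\Gm(R)$. By Lemma \ref{section} ii), the sequences $s_R(p^{-2m}\tx,p^m\ty)$ and $s'_R(p^m\tx,p^{-2m}\ty)$ are bounded. So they differ from the corresponding values of $z$ by bounded factors. Now the claim follows from
\[c^{3m}s_R(p^{-2m}\tx,p^m\ty)=s_R(p^m\tx,p^{-2m}\ty)=e_m\,s'_R(p^m\tx,p^{-2m}\ty).\]

Teichm\"uller representatives of elements of $C^{\flat\times}$ with valuations in a finite interval form a bounded family in $\Gm(R)$. Hence every bounded subset of $\Gm(R)$ lies in a subgroup $[C^{\flat\times}]\exp(J_0)$, where $J_0$ is a ball in $J$. If $[\alpha]\in1+J$, then $\log[\alpha]\in\Z_pt$. We conclude that all $j_m$ lie in $J_0+\Z_pt$, as required.

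Finally let $p^nx_0=0$ and $y_0=0$. Then $s(\tx,y_0)=1_{x_0,0}$ and $s'(x_0,\ty)=c^{-n}1_{0,y_n}$. So $e(\tx,\ty)$ is the ratio of $(p^n,1)w\in P_{0,y_n}=\Gm$ and $(1,p^n)w\in P_{x_0,0}=\Gm$, for any $w\in P_{x_0,y_n}$. This is the description of the Weil pairing of $x_0$ and $y_n$ in \cite{sga7}, VIII, \S2.
\end{pf}

Put $B_e=\bcr^{\ph=1}$. For a finite extension $L$ of $\Q_p$ let $L_0$ be its maximal unramified subfield. We embed $\bst$ into $\bdr$ by means of $\lambda$. By \cite{fo1}, the map $\bst\otimes_{L_0}L\to\bdr$ is injective for $L\supset K$, the same holds for $\bcr$ and any $L$, and $B_e\cap\bdr^+=\Q_p$. Put $f=[E_0:\Q_p]$. Galois descent gives $B_e\otimes E_0=\bcr^{\ph^f=1}$, so that
\begin{equation}\label{inj}
B_e\otimes_{\Q_p}E\longrightarrow\bdr\quad\mbox{is injective.}
\end{equation}

\begin{corollary}\label{crit}
Let $X$ and $X'$ be subgroups as in Definition \ref{def}, for any $\La$.

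i) They carry a Mazur-Tate trivialization $\sigma$ if and only if $\la\varpi\tX,\varpi\tX'\ra=0$.

ii) In this case, $\tau_r$ extends $\sigma$ if and only if $\la\theta\varpi\tX,\,r(\pr\theta\varpi\tX')\ra=0$.
\end{corollary}

\begin{pf}
i) Since $\tX$ is stable under $p^{-1}$, the pairing $e$ is trivial on $\tX\times\tX'$ if and only if the $\La$-bilinear extension of $\log[\tilde e]$ vanishes there. This extension takes values in $(\bcr^+)^{\ph=p}\otimes E\subset tB_e\otimes E$. So the claim follows from Proposition \ref{obstruction}, Theorem \ref{rec} and (\ref{inj}).

ii) For $\La=\Z$, formula (\ref{diff}) and Lemma \ref{vanish} give
\begin{equation}\label{value}
\tau_r(s(\tx,y))=\ell'(s(\tx,y),\eta_r(y))-\ell(s(\tx,y),\hx)=\la\theta\varpi\tx,r(\log y)\ra.
\end{equation}
The outer terms agree for all $\La$ by bilinearity. By Proposition \ref{obstruction}, $\tau_r$ extends $\sigma$ if and only if they vanish on $\tX\times X'$.
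\end{pf}

\section{Stable subspaces of $\hdra$}

Since the Weil pairing is perfect, Theorem \ref{rec} shows that $\varpi$ induces isomorphisms $V\otimes\bdr\simeq D\otimes_K\bdr$ and $V'\otimes\bdr\simeq D'\otimes_K\bdr$. We treat them as identifications.

\begin{proposition}\label{cover}
The period map is an isomorphism from $\tA$ to $(V\otimes B_e)\cap(D\otimes_K\bdr^+)$. Its extension to $\tA_\La$ is injective.
\end{proposition}

\begin{pf}
The coordinates of $\xi\in D\otimes\bdr$ in a basis of $V$ are of the form $t^{-1}\la\xi,\varpi v'\ra$ with $v'\in V'$. For $\xi=\varpi\tx$ they lie in $B_e$ by Theorem \ref{rec}. If $\varpi\tx=0$, then $\log x_0=0$. Hence $\tx\in V$, and so $\tx=0$.

Let $\xi$ lie in the intersection. After subtracting an element of $\varpi\tA$ we may assume that $\pr\theta\xi=0$. Since also $\pr\theta\varpi v'=0$, Lemma \ref{pairing} gives $\la\xi,\varpi v'\ra\in t\bdr^+$. So the coordinates of $\xi$ lie in $B_e\cap\bdr^+=\Q_p$, i.e.\ $\xi\in V$. The last statement follows from (\ref{inj}).
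\end{pf}

Let $L$ be a finite extension of $K$ over which $A$ has semistable reduction. Then $V$ and $V'$ are semistable representations of $G_L$, see \cite{ci}. Hence
\[M=(V\otimes\bst)^{G_L}\qquad\mbox{and}\qquad M'=(V'\otimes\bst)^{G_L}\]
are $L_0$-structures on $D_L$ and $D'_L$. They carry operators $\ph$ and $N$, and the slopes of $\ph$ lie in $[-1,0]$ by weak admissibility. Put $L_1=L_0\otimes_{E_0}E\subset L$. Then $M'_E=M'\otimes_{E_0}E$ is an $L_1$-structure on $D'_L$, with $E$-linear operators $\ph_E=\ph^f\otimes1$ and $N$.

\begin{definition}
A $K$-subspace $W\subset\hdra$ is {\em $E$-stable} if $W_L=M_1\otimes_{L_1}L$ for an $L_1$-subspace $M_1\subset M'_E$ which is stable under $\ph_E$ and $N$. A splitting of the Hodge filtration is $E$-stable if its image is.
\end{definition}

Proposition \ref{stable} will show that this is independent of $L$ and $\lambda$. The $\Q_p$-stable splittings are given by the splitting submodules of \cite{ben}. If $A$ is semistable over $K$, then $K$-stable means stable under $N$ and under the $K$-linear Frobenius $\ph_A=q\ph_K$ of $\hdra$, where $q$ is the order of the residue field.

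For split semistable reduction, $\ph_A$ is the operator used in \cite{iw}. Indeed, if $j$ is a rational section of $I\to A$, then $\la\log j(\,\cdot\,),\xi'\ra$ is a primitive of a differential of the second kind in the class $\pm\xi'$. So $\la\varpi v,\xi'\ra$ is, up to sign, the integration pairing of \cite{cz1}. By the main result of \cite{ci}, chapter II, this pairing identifies Fontaine's Frobenius and monodromy operators with the ones defined by rigid uniformization. The factor $q$ comes from the twist in $V'=V^*(1)$.

We define $E$-stable subspaces of $D$ in the same way. By Theorem \ref{rec}, our pairing restricts to the perfect pairing $M\times M'\to L_0$ induced by the Weil pairing. It satisfies $\la\ph m,\ph m'\ra=p^{-1}\ph\la m,m'\ra$ and $\la Nm,m'\ra=-\la m,Nm'\ra$. Hence the annihilator $W^\perp\subset D$ of an $E$-stable subspace is $E$-stable. For any subspace $W\subset D'$ we put
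\[\tX_W=\{\tx\in\tA_\La:\varpi\tx\in W^\perp\otimes\bdr\},\qquad
\tX'_W=\{\ty\in\tA'_\La:\varpi\ty\in W\otimes\bdr\}.\]
These are $G_K$-stable $E$-vector spaces.

\begin{proposition}\label{stable}
For a $K$-subspace $W\subset\hdra$ the following are equivalent:

i) $W$ is $E$-stable.

ii) $\theta\varpi\tX'_W$ spans $W\otimes C$ over $C$.

iii) $\varpi\tX'_W$ spans $W\otimes\bdr$ over $\bdr$.
\end{proposition}

\begin{pf}
Clearly ii) implies iii).

Assume iii), and put $B=\bst\otimes_{E_0}E$. By Proposition \ref{cover}, every $\xi\in\varpi\tX'_W$ lies in $M'_E\otimes_{L_1}B$, is fixed by $\ph_E$ and is killed by $N$. Write $\xi=\sum m_i\otimes\beta_i$, where both the $m_i$ and the $\beta_i$ are linearly independent over $L_1$. The span $M_\xi$ of the $m_i$ is the smallest subspace with $\xi\in M_\xi\otimes B$. From $\ph_E\xi=\xi$ we get $M_\xi\subset\ph_EM_\xi$, hence equality. From $\sum Nm_i\otimes\beta_i=-\sum m_i\otimes N\beta_i$ we get $NM_\xi\subset M_\xi$. Since $B\otimes_{L_1}L$ injects into $\bdr$, the $\beta_i$ remain independent over $L$. Therefore $M_\xi\subset W_L$. By iii) the sum of all $M_\xi$ spans $W_L$, which proves i).

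Now assume i). Galois descent for $E_0/\Q_p$ gives
\[(M'_E\otimes_{L_0}\bst^+)^{\ph_E=1,N=0}=(M'\otimes_{L_0}\bst^+)^{\ph=1,N=0}\otimes_{\Q_p}E.\]
By Proposition \ref{cover}, the image of this space in $D'\otimes\bdr^+$ is contained in $\varpi\tA'_\La$. Besides, $M_1\otimes_{L_0}C$ surjects onto $W\otimes C$. So it suffices to show that the image of $(M_1\otimes_{L_0}\bst^+)^{\ph_E=1,N=0}$ under $\theta$ spans $M_1\otimes_{L_0}C$.

Write $\bst^+=\bcr^+[u]$ with $\ph u=pu$ and $Nu=-1$. The operator $\exp(N\otimes u)$ commutes with $\ph_E$ and maps $M_1\otimes\bcr^+$ into the kernel of $N$. Under $\theta$ it becomes an automorphism of $M_1\otimes C$. Hence we only have to prove that $\theta(M_1\otimes_{L_0}\bcr^+)^{\ph_E=1}$ spans $M_1\otimes_{L_0}C$.

Let $\breve\Q_p\subset\bcr^+$ be the completed maximal unramified extension of $\Q_p$. By the Dieudonn\'e-Manin theorem, $M_1\otimes_{L_0}\breve\Q_p$ is spanned by vectors $m$ with $\ph_E^hm=p^{-d}m$ for some $h\ge1$ and $d\ge0$. The map $\theta:(\bcr^+)^{\ph^{fh}=p}\to C$ is surjective, see \cite{ff}, chapter 4. Taking a $d$-th power we find $\beta\in\bcr^+$ with $\ph^{fh}\beta=p^d\beta$ and $\theta\beta\ne0$. For every $a$ in the unramified extension of $\Q_p$ of degree $fh$, the element
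\begin{equation}\label{trace}
\sum_{i=0}^{h-1}\ph_E^i(m)\otimes\ph^{fi}(a\beta)
\end{equation}
is fixed by $\ph_E$. The characters $a\mapsto\ph^{fi}(a)$, $0\le i<h$, are linearly independent over $C$. So the $C$-span of the images of these elements under $\theta$ contains $\theta(\beta)m$, and ii) follows.
\end{pf}

\section{The Mazur-Tate heights correspond to the stable splittings}

Let $W$ be a subspace of $\hdra$. We denote by $X_W\subset A_\La^\circ$ and $X'_W\subset A'^\circ_\La$ the images of $\tX_W$ and $\tX'_W$. They are $G_K$-stable and $p$-divisible.

\begin{lemma}\label{sigmaW}
The universal covers of $X_W$ and $X'_W$ are $\tX_W$ and $\tX'_W$. There is a unique Mazur-Tate trivialization $\sigma_W$ over $X_W\times X'_W$.
\end{lemma}

\begin{pf}
If all components of $\tx$ lie in $X_W$, then $\tx\in\tX_W+p^nT_pA_\La$ for all $n$. The image of the Tate module $T_pA_\La$ in $\tA_\La/\tX_W$ is a finitely generated $\Z_p$-module, hence $p$-adically separated. So $\tx\in\tX_W$. The same argument applies to $X'_W$. The second claim follows from Corollary \ref{crit} i) and Proposition \ref{obstruction}.
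\end{pf}

We order Mazur-Tate trivializations by restriction. We can now prove the main result.

\begin{theorem}\label{main}
Let $A$ be any nonzero abelian variety over $K$, let $\La\subset K$ be a coefficient ring, and put $E=\La\otimes\Q_p$.

i) The map $W\mapsto\sigma_W$ is a bijection from the $E$-stable subspaces of $\hdra$ to the maximal Mazur-Tate trivializations with coefficients in $\La$. Every Mazur-Tate trivialization is a restriction of a maximal one.

ii) Let $W$ be $E$-stable, and let $r$ be a splitting of the Hodge filtration. Then $\tau_r$ extends $\sigma_W$ if and only if $r(\pr W)\subset W$. In particular $\sigma_W$ always has an extension. The extension is unique if and only if $\hdra=\Inv(A)\oplus W$.

iii) The Mazur-Tate splittings with coefficients in $\La$ are exactly the $\tau_r$ for which $r$ is $E$-stable.
\end{theorem}

\begin{pf}
i) Let $\sigma$ be a Mazur-Tate trivialization over $X\times X'$. The $\bdr$-span of $\varpi\tX'$ is a $G_K$-stable subspace of $D'\otimes\bdr$. Its reduced echelon basis is $G_K$-invariant, and $\bdr^{G_K}=K$. So the span is $W\otimes\bdr$ for a subspace $W\subset D'$. We have $\tX'\subset\tX'_W$, and therefore $W$ is $E$-stable by Proposition \ref{stable}. Corollary \ref{crit} i) shows that $\tX\subset\tX_W$. By uniqueness, $\sigma$ is a restriction of $\sigma_W$.

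Suppose that $W_1$ and $W_2$ are $E$-stable and that $\sigma_{W_1}$ is a restriction of $\sigma_{W_2}$. Lemma \ref{sigmaW} and Proposition \ref{stable}, applied to $A$ and to $A'$, give $W_1\subset W_2$ and $W_1^\perp\subset W_2^\perp$. Hence $W_1=W_2$. Thus the $\sigma_W$ are maximal and distinct.

ii) By Proposition \ref{stable}, $\theta\varpi\tX_W$ spans $W^\perp\otimes C$ and $\theta\varpi\tX'_W$ spans $W\otimes C$. So the condition in Corollary \ref{crit} ii) reads $\la W^\perp,r(\pr W)\ra=0$, i.e.\ $r(\pr W)\subset W$. Such splittings exist. They form a torsor under the space of linear maps $\lie A'\to\Inv(A)$ which send $\pr W$ into $W\cap\Inv(A)$. This space is zero if and only if $\pr W=\lie A'$ and $W\cap\Inv(A)=0$. By Proposition \ref{all} there are no other extensions.

iii) If the image $W$ of $r$ is $E$-stable, then $\tau_r$ is the only extension of $\sigma_W$ by ii). Conversely, let $\tau$ be the only extension of some $\sigma$. By i), $\sigma$ is a restriction of $\sigma_W$ for an $E$-stable $W$. Every extension of $\sigma_W$ extends $\sigma$. Hence ii) shows that $W$ is complementary to $\Inv(A)$ and that $\tau=\tau_r$ for the splitting $r$ with image $W$.
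\end{pf}

\begin{corollary}\label{exist}
i) If $A$ has semistable reduction, then $r$ induces a Mazur-Tate height, for some coefficient ring, if and only if its image is stable under $\ph_A$ and $N$.

ii) Every abelian variety has a Mazur-Tate height over a finite extension of $K$.
\end{corollary}

\begin{pf}
i) An $E$-stable subspace is $K$-stable, since $\ph_K$ is the linear extension of a power of $\ph_E$. So we can apply Theorem \ref{main} with $E=K$.

ii) Under base change, $\ph_A$ is replaced by a power. We may therefore assume that $A$ has split semistable reduction and that $K$ contains the eigenvalues of $\ph_A$. Let $\Gamma$, $T_A$ and $B_A$ be the lattice, the torus and the abelian variety with good reduction in the uniformization of $A$. By \cite{ci}, I.2, $\ker N$ is the kernel of $\hdra\to H^1_{dR}(T_A)$, and it is an extension of $H^1_{dR}(B_A)$ by ${\rm Hom}(\Gamma,K)$. Frobenius is the identity on ${\rm Hom}(\Gamma,K)$. On $H^1_{dR}(B_A)$ it is semisimple and does not have the eigenvalue $1$. Hence $\ker N$ has a basis of eigenvectors. As $\Inv(A)$ surjects onto $H^1_{dR}(T_A)$, we have $\Inv(A)+\ker N=\hdra$. So $g$ of these eigenvectors span a complement of $\Inv(A)$, and i) applies.
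\end{pf}

Neither the coefficients nor the extension of $K$ can be avoided. A supersingular elliptic curve has slope $1/2$, so it has no $\Q_p$-stable line over any $K$. The condition on $N$ cannot be dropped either: for a Tate curve the only line stable under $N$ is the unit root line, so the second eigenline of $\ph_A$ never gives a Mazur-Tate height.

Finally we recover Theorem 3.6 of \cite{iw}, together with a converse.

\begin{corollary}\label{ord}
Let $\La=\Z$. There is a Mazur-Tate trivialization over open subgroups $X\subset A(C)$ and $X'\subset A'(C)$ if and only if $A$ has semistable ordinary reduction over a finite extension of $K$. Its only extension is then given by the unit root splitting. In particular, for semistable ordinary reduction the canonical height pairing of \cite{mata} is induced by the unit root splitting.
\end{corollary}

\begin{pf}
If $A$ has semistable ordinary reduction over a Galois extension $L$, we take the trivialization described at the end of section 1 for $A_L$. The groups of points of the formal groups are open, and they are $G_K$-stable by the uniqueness of N\'eron models.

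Conversely, let $\sigma$ be defined over open subgroups. It is a restriction of some $\sigma_W$, where $W$ comes from a $(\ph,N)$-submodule $M_1\subset M'$. The groups $\log X$ and $\log X'$ are open and $p$-divisible, so they are the whole Lie algebras over $C$. Hence $\pr W=\lie A'$ and $\pr W^\perp=\lie A$, i.e.\ $W$ is complementary to $\Inv(A)$. Moreover $\tA'=\tX'_W+V'$, so that $\tA'/\tX'_W$ is finite-dimensional.

Suppose that $M'/M_1$ has a slope $-d/h\ne0$, written in lowest terms. Isocrystals over $\breve\Q_p$ are semisimple. So there is an $m\in M'\otimes\breve\Q_p$ with $\ph^hm=p^{-d}m$ such that $m,\dots,\ph^{h-1}m$ are independent modulo $M_1\otimes\breve\Q_p$. Forming (\ref{trace}) with $a=1$ and variable $\beta$, and applying $\exp(N\otimes u)$, we embed $(\bcr^+)^{\ph^h=p^d}$ into $\tA'/\tX'_W$. But this space is infinite-dimensional, since it contains a nonzero multiple of $(\bcr^+)^{\ph^h=p}$. Thus $M'/M_1$ has slope $0$. By symmetry $M/M_1^\perp$ has slope $0$, so by duality $M_1$ has slope $-1$.

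This means that $W_L$ is the unit root subspace of $H^1_{dR}(A_L)$ and has dimension $g$. Hence the reduction over $L$ is ordinary. By Theorem \ref{main}, $\tau_r$ extends $\sigma$ for the splitting $r$ with image $W$. Every point of $A(C)$ or $A'(C)$ has a nonzero multiple in $X$ or $X'$. So a $\lambda$-splitting of $P(C)$, or of $P(K)$, is determined by its values over $X\times X'$. This proves uniqueness. It also proves the last statement, since the canonical splitting of \cite{mata} is defined to be $\lambda\circ\sigma$ over the $\cO_K$-points of the formal groups.
\end{pf}

\section{Appendix}

Here we show that for good reduction the groups $X_W$ and $X'_W$ can be written down without periods, if $W$ is a sum of full eigenspaces.

Let $\cA$ be an abelian scheme over $\cO_K$ with generic fibre $A$. Let $\pi$ be a uniformizer of $K$, and let $k$ be the residue field, of order $q$. We use the following elementary fact. Suppose that the kernel of a surjection of abelian groups is complete for a filtration $U_0\supset U_1\supset\dots$ with $pU_n\subset U_{n+1}$. Then the surjection induces an isomorphism on the inverse limits under multiplication by $p$. In particular $\varprojlim_pA(C)=\varprojlim_p\cA(\cO_C/\pi)$. Under this identification $\tA$ consists of the sequences of $p$-power torsion points. Hence the Frobenius endomorphism $F$ of $\cA_k$ acts on $\tA$. Likewise, the Frobenius endomorphism $F'$ of the dual acts on $\tA'$.

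\begin{proposition}\label{frob}
Let $h_1h_2$ be a factorization in $E[x]$ of the minimal polynomial of $\ph_A$, and put $W=\ker h_1(\ph_A)$. Then $W$ is $E$-stable, and
\[\tX_W=\ker\big(h_2(F)\,|\,\tA\otimes E\big),\qquad\tX'_W=\ker\big(h_1(qF'^{-1})\,|\,\tA'\otimes E\big).\]
\end{proposition}

\begin{pf}
The operator $h_1(\ph_A)$ preserves $M'_E$ and commutes with $\ph_E$, and $N=0$. So $W$ is $E$-stable.

Let $\bA=A_{inf}\otimes_{W(k)}\cO_K$, with its $\cO_K$-linear Frobenius $\ph_q$. This ring is complete for the ideal $\fa=(\pi,[\pi^\flat])$, and $\ph_q$ induces the $q$-th power map on $\bA/\fa=\cO_C/\pi$. Let $\cI$ be the universal vectorial extension of $\cA$. The fact above applies to $\cI(\bA)\to\cA(\cO_C/\pi)$. So $\tx\in\tA$ lifts uniquely to a compatible sequence $(a_n)$ in $\cI(\bA)$, and $(\ph_qa_n)$ is the lift of $F\tx$. These sequences are bounded in each $I(R)$. Hence $\varpi\tx=\log a_0$ and $\varpi F\tx=\log\ph_qa_0$.

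After multiplying $\tx$ by a power of $p$, the formal coordinates of $a_0$ lie in a high power of $\fa$, hence in $p^2A_{cris}\otimes\cO_K$. The logarithm, a power series over $K$, converges there and commutes with $\ph_q$. Thus $\varpi F\tx=(1\otimes\ph_q)\varpi\tx$. By Proposition \ref{cover}, $\varpi\tx$ is fixed by $\ph_K\otimes\ph_q$. Therefore $F$ corresponds under $\varpi$ to the operator $\ph_K^{-1}$ on $D$, which is the adjoint of $\ph_A$. In the same way $F'$ corresponds to $q\ph_A^{-1}$ on $D'$. Since $\ph_A$ is semisimple, $W^\perp$ is the kernel of $h_2(\ph_K^{-1})$. The claim follows from the injectivity of $\varpi$.
\end{pf}

For example, let $A$ be an elliptic curve over $\Q_p$ with good supersingular reduction, and let $\alpha,\beta$ be the roots of $x^2-a_px+p$. Take $K=\Q_p(\alpha)$, which is totally ramified, and $\La=\Z[\alpha]$. The $\alpha$-eigenline of $\ph_A$ is not defined over $\Q_p$, so it is complementary to $\Inv(A)$. Hence $P_\La$ has a unique Mazur-Tate trivialization over the images of $\ker(F-\beta)$ and $\ker(F'-\beta)$. It is given by the limit in Lemma \ref{section}, and it determines the height of the $\alpha$-eigenline.

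The same curve shows that uniform continuity is essential in Definition \ref{def}. Take $K=\Q_p$ and $\La=\Z$, so that there is no stable splitting. Let $r$ be any splitting, with image $U$, and put
\[\tX=\{\tx\in\tA:\theta\varpi\tx\in U^\perp\otimes C\}.\]
Since $D$ has no $\ph$-stable line, it remains weakly admissible when its Hodge line is replaced by $U^\perp$. By \cite{cf} and Proposition \ref{cover}, $\tX$ is the associated Galois representation, of dimension two. The representation $V$ is irreducible, and its Hodge-Tate map $\theta\varpi:V\to\Inv(A')\otimes C$ is nonzero. So $\tX\cap V=0$, and $\tX$ maps homeomorphically onto a $p$-divisible subgroup $X\subset A^\circ$.

Then $s(\tx,y)$ defines a $G_K$-equivariant trivialization over $X\times A'^\circ$. It is continuous by Lemma \ref{section} ii), because $s=es'$ and $\log[\tilde e]$ is $\Q_p$-linear in $\tx$. By (\ref{value}) its only extension is $\tau_r$. With continuity in place of uniform continuity, every splitting of the Hodge filtration of this curve would therefore occur.

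\end{document}
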